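\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\begin{document}
\title{Indecomposable designs of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A $t$-$(v,k,\lambda)$ design is indecomposable if it contains no $t$-design of
smaller positive index on the same points. For fixed $k>t\geq2$ and large $v$ we
construct indecomposable designs of every admissible index up to $2^{cv^t}$,
which is best possible apart from the value of $c$. We also construct simple
indecomposable designs, and designs whose subdesigns have prescribed indices.
\end{abstract}
\maketitle

\section{Introduction}
Fix integers $k>t\geq2$. A \emph{$t$-$(v,k,\lambda)$ design} is a multiset $\cD$
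of $k$-subsets of $[v]=\{1,\dots,v\}$, called blocks, such that each $t$-subset
lies in exactly $\lambda$ blocks. The number $\lambda$ is the \emph{index}, and
$\cD$ is \emph{simple} if no block is repeated. The index must be
\emph{admissible} for $v$, which means that
\[
\binom{k-i}{t-i}\ \text{ divides }\ \lambda\binom{v-i}{t-i}
\qquad(0\leq i<t).
\]
A \emph{subdesign} of $\cD$ is a submultiset that is a $t$-$(v,k,\mu)$ design
for some $\mu\geq0$. Let $S(\cD)$ be the set of indices of the subdesigns. A
design of index $\lambda\geq1$ is \emph{indecomposable} if
$S(\cD)=\{0,\lambda\}$. Every design is a union of indecomposable ones, so it is
natural to ask for which parameters they exist.

For triple systems ($t=2$, $k=3$) the question goes back to Kramer
\cite{Kramer}; see \cite{CR} for a survey. Archdeacon and Dinitz \cite{AD}
constructed simple indecomposable triple systems for all admissible pairs
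$(v,\lambda)$ with $v$ above a threshold of order $\lambda^4$. Some families
with larger $t$ are given in \cite{KT}. The existence theorem for designs, due to
Keevash \cite{K1} and proved again in \cite{GKLO}, gives an indecomposable design
when $\lambda$ is the least positive admissible index, but this index is at most
$k!$. We know of no earlier existence result covering all $t$, $k$ and $\lambda$.
In the other direction, it is well known that there are only finitely many
indecomposable designs on $v$ points. The analogous problem for $t=1$, on the
largest degree of an indecomposable regular hypergraph, is studied in
\cite{AB,Furedi,AV}.

We solve the existence problem for large $v$, and find the order of magnitude of
the logarithm of the largest index. Throughout, logarithms are to base $2$ and
all constants depend only on $t$ and $k$.

\begin{theorem}\label{main}
There are constants $c>0$ and $v_0$ such that the following hold for $v\geq v_0$.
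\begin{enumerate}
\item[(a)] An indecomposable $t$-$(v,k,\lambda)$ design exists for every
admissible $\lambda$ with $1\leq\lambda\leq 2^{cv^t}$.
\item[(b)] Every indecomposable $t$-$(v,k,\lambda)$ design has
$\lambda\leq\binom vk\binom kt^{\frac12\binom vt}$.
\end{enumerate}
In particular, the largest index of an indecomposable design on $v$ points is
$2^{\Theta(v^t)}$.
\end{theorem}

Part (b) follows from a standard argument, and the new statement is (a). It is a
special case of the next theorem. The set $S(\cD)$ always contains $0$, consists
of admissible indices, and is invariant under $\mu\mapsto\lambda-\mu$. For large
$v$ there is no other restriction.

\begin{theorem}\label{spectrum}
There are constants $c'>0$ and $v_0$ with the following property. Let
$v\geq v_0$ and $\lambda\geq1$, and let $S\subseteq\{0,1,\dots,\lambda\}$ be a
set of admissible indices with $0\in S$ and $S=\lambda-S$. If
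$|S|\log(2\lambda)\leq c'v^t$, then there is a $t$-$(v,k,\lambda)$ design $\cD$
with $S(\cD)=S$.
\end{theorem}

We can also avoid repeated blocks. For triple systems, the next result lowers
the threshold of \cite{AD} from $O(\lambda^4)$ to
$O(\lambda\sqrt{\log 2\lambda})$. A simple triple system must have
$v\geq\lambda+2$.

\begin{theorem}\label{simple}
There is a constant $C$ such that a simple indecomposable $t$-$(v,k,\lambda)$
design exists whenever $\lambda\geq1$ is admissible for $v$ and
$v\geq C\lambda(\log 2\lambda)^{1/t}$.
\end{theorem}

\section{Inclusion matrices and Smith groups}
Let $W$ be the inclusion matrix whose rows are indexed by the $t$-subsets and
whose columns are indexed by the $k$-subsets of $[v]$. Let $\one$ be the
all-ones vector. A design of index $\lambda$ is the same thing as a nonnegative
integer vector $x$ with $Wx=\lambda\one$.

For a design $\cD$, let $W_\cD$ be the submatrix formed by the columns of the
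blocks of $\cD$. The \emph{Smith group} of $W_\cD$ is its cokernel over $\Z$.

\begin{lemma}\label{order}
Let $\cD$ have index $\lambda\geq 1$. The order of $\one$ in the Smith group of
$W_\cD$ divides every element of $S(\cD)$. In particular, if this order is
$\lambda$, then $\cD$ is indecomposable.
\end{lemma}
\begin{proof}
A subdesign of index $\mu$ expresses $\mu\one$ as a sum of columns of $W_\cD$.
\end{proof}

Our indecomposable designs will all be of this kind. The matrix $W$ also gives
the upper bound, by the usual estimate for the generators of a cone (compare
\cite{AB,Furedi}).

\begin{lemma}\label{upper}
An indecomposable $t$-$(v,k,\lambda)$ design has $\lambda\leq\binom vk D$, where
$D=\binom kt^{\frac12\binom vt}$.
\end{lemma}
\begin{proof}
Let $y$ be a vertex of the polytope $\{y\geq0: Wy=\one\}$. The columns in the
support of $y$ are linearly independent. By Cramer's rule, $y$ becomes integral
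when multiplied by the absolute value of a suitable nonzero minor of $W$. Each
column of $W$ has $\binom kt$ ones, so this value is at most $D$ by Hadamard's
inequality. Hence the cone over the polytope is generated by designs of index at
most $D$.

By Carath\'eodory's theorem, an indecomposable design $x$ can be written as
$\sum\alpha_ix_i$ with $\alpha_i\geq0$, using at most $\binom vk$ of these
designs $x_i$. If some $\alpha_i\geq1$, then $x_i$ is a subdesign of $x$, so
$x=x_i$ and $\lambda\leq D$. Otherwise $\lambda<\binom vkD$.
\end{proof}

\section{Decompositions of hypergraphs}\label{decomp}
A \emph{$t$-graph} $G$ is a family of $t$-subsets, called edges, of a vertex set.
A \emph{clique} of $G$ is a $k$-set all of whose $t$-subsets are edges. When
weights are assigned to some cliques, the \emph{load} of an edge is the total
weight of the cliques containing it. A \emph{$\mu$-fold decomposition} of $G$ is
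a multiset of cliques whose multiplicities give every edge load $\mu$.

Call $G$ \emph{$\mu$-divisible} if, for each set $I$ of $i<t$ vertices,
$\binom{k-i}{t-i}$ divides $\mu$ times the number of edges containing $I$. We
shall use three immediate facts.
\begin{itemize}
\item A $t$-graph with a $\mu$-fold decomposition is $\mu$-divisible.
\item If $\mu$ is admissible for $v$, then the complement of a $\mu$-divisible
$t$-graph on $[v]$ is $\mu$-divisible.
\item The integers $\mu$ for which $G$ is $\mu$-divisible form a subgroup of
$\Z$ containing $k!$.
\end{itemize}
The one deep result that we need is the following.

\begin{theorem}[Glock, K\"uhn, Lo and Osthus \cite{GKLO}]\label{existence}
There are constants $\gamma>0$ and $v_1$ with the following property. Let
$v\geq v_1$, and let $G$ be obtained from the complete $t$-graph on $[v]$ by
deleting some edges inside a set of at most $\gamma v$ vertices. If
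$1\leq\ell\leq\gamma v$ and $G$ is $\ell$-divisible, then $G$ has an $\ell$-fold
decomposition with no repeated clique.
\end{theorem}

This is a special case of \cite[Theorem~1.1]{GKLO}, which treats all typical
$t$-graphs. Our $G$ is typical with density $1$, because any $h$ of its
$(t-1)$-sets have at least $(1-\gamma)v-h(t-1)$ common neighbours.

We also need to place a sparse $t$-graph on as few vertices as possible, up to a
constant factor. Maps of the following kind are known as harmonious colourings,
and bounds of this order appear in \cite{BCGR}. We include a proof.

\begin{lemma}\label{fold}
For each $\Delta$ there is a number $A=A(t,\Delta)$ with the following property.
Let $H$ be a $t$-graph with $m\geq1$ edges, in which each vertex lies in at most
$\Delta$ edges, and let $u\geq Am^{1/t}$. Then there is a map $\varphi$ from the
vertices of $H$ to $[u]$ that takes the edges of $H$ to distinct $t$-sets.
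\end{lemma}
\begin{proof}
Choose the values of $\varphi$ independently and uniformly. For each edge $e$,
call it a bad event that $\varphi$ is not injective on $e$. This has probability
at most $t^2/u$. For distinct edges $e$ and $f$, call it a bad event that
$\varphi$ takes the same multiset of values on $e\setminus f$ and on
$f\setminus e$. This has probability at most $i!/u^i$, where $i=|e\setminus f|$.
It suffices to avoid all bad events.

Treating intersecting and disjoint pairs of edges separately, we see that the
bad events involving a given vertex have total probability at most
\[
\frac{\Delta t^2}{u}+\frac{t\Delta^2\,t!}{u}+\frac{\Delta m\,t!}{u^t}.
\]
For large $A$ this is at most $1/(8t)$. Each bad event involves at most $2t$
vertices, so the bad events sharing a vertex with it have total probability at
most $1/4$. The Lov\'asz local lemma \cite[Lemma~5.1.1]{AS} now applies, with the
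parameter of each event equal to twice its probability.
\end{proof}

Since $t\geq2$, such a map $\varphi$ is injective on every clique $B$. Also, for
an edge $e$ we have $\varphi(e)\subseteq\varphi(B)$ if and only if
$e\subseteq B$. Thus $\varphi$ takes distinct cliques to distinct cliques and
preserves all loads.

\section{A trade built from polynomials}\label{trade}
Let $p$ be the least prime with $p\geq k$, so that $1,\dots,k$ are distinct in
$\F_p$. Let $\Omega$ be the $t$-graph on $[k]\times\F_p$ whose edges are the
$t$-sets with distinct first coordinates. Each polynomial $f\in\F_p[X]$ of
degree at most $t$ gives a clique
\[
B(f)=\{(i,f(i)): 1\leq i\leq k\},
\]
and these cliques are distinct because $k>t$. Let $P^+$ be the set of
polynomials of degree less than $t$, including $0$. Let $P^-$ be the set of
monic polynomials of degree $t$. By interpolation, each edge lies in $B(f)$ for
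exactly one $f\in P^+$ and for exactly one $f\in P^-$. This is a well-known
trade; one of the same kind underlies the clique exchanges of Keevash \cite{K2}.

We call the three pairwise disjoint cliques $B(0)$, $B(1)$, $B(2)$ the
\emph{ports} of $\Omega$. The next lemma says that the trade has only one degree
of freedom, even after ports are removed.

\begin{lemma}\label{rigid}
Let $Z\subseteq\{0,1,2\}$ and $\mu\in\Z$. Give the clique $B(f)$ an integer
weight $w(f)$ for each $f\in(P^+\setminus Z)\cup P^-$. Then every edge outside
the ports $B(z)$, $z\in Z$, has load $\mu$ if and only if there is an integer
$x$ such that
\[
w=x\ \text{ on }P^-,\qquad w=\mu-x\ \text{ on }P^+\setminus Z.
\]
In that case the edges in these ports have load $x$.
\end{lemma}
\begin{proof}
Weights of the stated form clearly give the stated loads. For the converse, let
\[
\pi_j=\prod_{i\in[t+1]\setminus\{j\}}(X-i)\qquad(1\leq j\leq t+1).
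\]
These monic polynomials form a basis of the polynomials of degree at most $t$.
Hence their differences generate the additive group $P^+$. For $i\neq j$, the
difference $\pi_i-\pi_j$ has degree exactly $t-1$, so it is not constant.

For $f\in P^+\setminus Z$, the cliques $B(f)$ and $B(f+\pi_j)$ share an edge,
and this edge lies in no removed port. So $w(f)+w(f+\pi_j)=\mu$ for every $j$.
It follows that, for $h\in P^-$,
\begin{equation}\label{step}
w(h)=w(h-\pi_i+\pi_j)\qquad\text{whenever }h-\pi_i\notin Z.
\end{equation}

Now suppose that $h-\pi_i=z\in Z$ and $j\neq i$. Choose $l\in[t+1]$ different
from $i$ and $j$, and put $h'=h-\pi_l+\pi_j$. The polynomials
$h-\pi_l=z+\pi_i-\pi_l$ and $h'-\pi_i=z+\pi_j-\pi_l$ are not constant. Applying
(\ref{step}) twice, we get
\[
w(h)=w(h')=w(h'-\pi_i+\pi_l)=w(h-\pi_i+\pi_j).
\]
Thus the equality in (\ref{step}) holds for all $h$, $i$ and $j$. Therefore $w$
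has a constant value $x$ on $P^-$, and then $w=\mu-x$ on $P^+\setminus Z$.
\end{proof}

\section{Systems of equations and their realization by designs}
By a \emph{system} we mean a nonempty finite list of equations of the form
\[
x_1+\dots+x_s=\mu\qquad(1\leq s\leq4).
\]
Here $x_1,\dots,x_s$ are unknowns, not necessarily distinct, and $\mu$ is a
parameter common to all the equations. A \emph{solution of index $\mu$} is an
assignment of integers to the unknowns that satisfies the equations.

Suppose that we are given a nonnegative solution of index $\lambda$, in which
each unknown $x$ has the value $x^*$. We say that a solution of index $\mu$ lies
\emph{below} it if
\begin{equation}\label{below}
0\leq x\leq x^*\quad\text{and}\quad 0\leq\mu-x\leq\lambda-x^*
\qquad\text{for every unknown }x.
\end{equation}

\begin{lemma}\label{gadget}
For every system of $E$ equations there are a $t$-graph $H$ on $O(E^{1/t})$
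vertices, a set $\cB$ of cliques of $H$, and a label $x$ or $\mu-x$ on each
clique of $\cB$, where $x$ is an unknown, with the following properties.
\begin{enumerate}
\item[(i)] For each unknown $x$, both labels $x$ and $\mu-x$ occur.
\item[(ii)] An integer weighting of $\cB$ gives every edge of $H$ load $\mu$ if
and only if it is obtained by evaluating the labels at a solution of index
$\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first normalize the system. If an unknown $x$ occurs $r$ times, replace its
occurrences by new unknowns $x^{(1)},\dots,x^{(r)}$. Add unknowns $y^{(i)}$ and
equations
\[
x^{(i)}+y^{(i)}=\mu,\qquad y^{(i)}+x^{(i+1)}=\mu\qquad(1\leq i<r).
\]
The solutions of the new system correspond to those of the old one, with
$x^{(i)}=x$ and $y^{(i)}=\mu-x$. The new system has at most $8E$ unknowns. Each
of them occurs in at most three equations, and at most once in each. Any two
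unknowns occur together in at most one equation. It suffices to treat this
system.

Take a copy $\Omega_x$ of $\Omega$ for each unknown $x$, and assign distinct
ports of $\Omega_x$ to the equations containing $x$. For each equation, identify
all the ports assigned to it, matching vertices with the same first coordinate.
Call the resulting $k$-set a \emph{junction}, and let $H_0$ be the union of the
copies after these identifications. The ports of a copy are disjoint, so no two
vertices of one copy are identified. Each vertex lies in at most four copies.
Two copies are either disjoint or meet in exactly one junction. Hence an edge
that is not inside a junction belongs to only one copy.

Let $\cB_0$ consist of the cliques $B(f)$, $f\in P^+\cup P^-$, of all the copies,
except for the assigned ports. In $\Omega_x$, label the cliques from $P^-$ by
$x$ and those from $P^+$ by $\mu-x$. Then (i) holds, since $|P^+|=p^t>3$.

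By Lemma~\ref{rigid}, the edges outside the junctions all have load $\mu$ if and
only if the weighting is obtained by giving each unknown an integer value. In
that case the load of an edge inside a junction is the left side of the
corresponding equation. This proves (ii) for $H_0$ and $\cB_0$.

Finally, $H_0$ has $O(E)$ edges and bounded degrees. Take $H$ and $\cB$ to be
the images of $H_0$ and $\cB_0$ under the map given by Lemma~\ref{fold}.
\end{proof}

\begin{theorem}\label{realize}
There are constants $\delta>0$ and $v_2$ with the following property. Let
$v\geq v_2$, and let $\lambda\geq1$ be admissible for $v$. Suppose that we are
given a system of at most $\delta v^t$ equations and a nonnegative solution of
index $\lambda$. Then there is a $t$-$(v,k,\lambda)$ design $\cD$ such that:
\begin{enumerate}
\item[(i)] $S(\cD)$ is the set of admissible $\mu$ for which some solution of
index $\mu$ lies below the given one;
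\item[(ii)] if $\mu\one$ is zero in the Smith group of $W_\cD$, then the system
has a solution of index $\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $H$ and $\cB$ from Lemma~\ref{gadget}. If $\delta$ is small, we can place
$H$ on a set of at most $\gamma v$ points of $[v]$. Let $G$ be the complement of
$H$ on $[v]$. The given solution satisfies $0\leq x^*\leq\lambda$ for every
unknown, so it defines a $\lambda$-fold decomposition $\cD_0$ of $H$.

Let $\ell\leq k!$ be the least positive integer for which $G$ is
$\ell$-divisible. By the three facts in \S\ref{decomp}, $\ell$ divides every
admissible $\mu$ for which $H$ has a $\mu$-fold decomposition. In particular
$\ell$ divides $\lambda$. For large $v$, Theorem~\ref{existence} gives an
$\ell$-fold decomposition $\cE$ of $G$. Let $\cD$ consist of $\cD_0$ and
$\lambda/\ell$ copies of $\cE$. This is a design of index $\lambda$.

No block of $\cE$ contains an edge of $H$. Suppose that an integer weighting of
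the blocks of $\cD$ gives every $t$-set load $\mu$. Then its part on $\cB$ gives
every edge of $H$ load $\mu$, and so comes from a solution of index $\mu$. This
proves (ii). If the weighting is a subdesign, then $\mu$ is admissible and each
weight lies between $0$ and the multiplicity of its block. By
Lemma~\ref{gadget}(i), these bounds give (\ref{below}).

Conversely, a solution of index $\mu$ below the given one has
$0\leq\mu\leq\lambda$, and defines a $\mu$-fold decomposition of $H$ contained
in $\cD_0$. If $\mu$ is admissible, then $\ell$ divides $\mu$, and adding
$\mu/\ell$ copies of $\cE$ produces a subdesign of index $\mu$.
\end{proof}

It remains to choose the system. We encode large coefficients by repeated
doubling, a familiar device that is used for transportation polytopes in
\cite{DO}, for example.

\begin{lemma}\label{program}
Let $d_1,\dots,d_n$ be positive integers with sum $\lambda$. There is a system
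of at most $2n\log(2\lambda)$ equations, whose unknowns include
$z_1,\dots,z_n$, with the following properties.
\begin{enumerate}
\item[(i)] Every choice of integers $z_1,\dots,z_n$ extends to exactly one
solution, and its index is $\mu=\sum d_iz_i$.
\item[(ii)] For each unknown $x$ there are integers $e_i$ with
$0\leq e_i\leq d_i$ such that $x=\sum e_iz_i$ in every solution.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma$ is a sum of at most three earlier unknowns, then two new unknowns
$a,b$ and the equations
\[
\sigma+b=\mu,\qquad a+b=\mu
\]
force $a=\sigma$ and $b=\mu-\sigma$. Call this an \emph{addition}. One addition
takes us from $ez_i$ to $2ez_i$ or to $(2e+1)z_i$. Following the binary digits
of $d_i$, we obtain an unknown equal to $d_iz_i$ after $\lfloor\log d_i\rfloor$
additions. A further $n-1$ additions give an unknown $a$ equal to
$\sum d_iz_i$, and we impose the equation $a=\mu$.

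The number of equations is at most $2n\log\lambda+2n-1$, and (i) is clear. Every
sum $\sigma$ that was formed has the shape required in (ii), and hence so does
$\mu-\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Part (b) is Lemma~\ref{upper}. For (a), apply Lemma~\ref{program} with $n=1$ and
$d_1=\lambda$. The system has at most $2\log(2\lambda)\leq2+2cv^t$ equations,
which is at most $\delta v^t$ if $c=\delta/4$ and $v$ is large. Putting $z_1=1$
gives a nonnegative solution of index $\lambda$, and the index of every solution
is a multiple of $\lambda$. Let $\cD$ be the design given by
Theorem~\ref{realize}. By part (ii) of that theorem, $\one$ has order $\lambda$
in the Smith group of $W_\cD$. So $\cD$ is indecomposable by Lemma~\ref{order}.
The last assertion follows because every multiple of $k!$ is admissible. \qed

\subsection{Proof of Theorem~\ref{spectrum}}
Write $S=\{0=s_0<s_1<\dots<s_n=\lambda\}$, and take the system of
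Lemma~\ref{program} with $d_i=s_i-s_{i-1}$. For $2\leq i\leq n-1$, add two
unknowns $u_i,b_i$ and the equations
\[
z_1+z_{i+1}+b_i=\mu,\qquad u_i+z_i+b_i=\mu.
\]
These force $b_i=\mu-z_1-z_{i+1}$ and $u_i=z_1-z_i+z_{i+1}$. Property (i) of the
lemma still holds, and property (ii) holds for all unknowns other than the
$u_i$. There are at most $4n\log(2\lambda)$ equations. So, with $c'=\delta/4$,
we may apply Theorem~\ref{realize} to the nonnegative solution with all
$z_i=1$. In this solution all $u_i=1$. We must show that the solutions below it
have exactly the indices in $S$.

In such a solution all $z_i$ and $u_i$ lie in $\{0,1\}$. If $z_1=1$, then
$u_i\leq1$ shows that the sequence $(z_i)$ is nonincreasing, so $\mu=s_j$ for
some $j$. If $z_1=0$, then $u_i\geq0$ shows that it is nondecreasing, so
$\mu=\lambda-s_j$ for some $j$. In both cases $\mu\in S$.

Conversely, fix $j$ and put $z_i=1$ for $i\leq j$ and $z_i=0$ for $i>j$. This
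solution has index $s_j$. For an unknown $x$ other than the $u_i$, both $x$ and
$\mu-x$ are combinations of the $z_i$ with fixed nonnegative coefficients, so
(\ref{below}) holds. Each $u_i$ lies in $\{0,1\}$, and it remains to check that
$0\leq s_j-u_i\leq\lambda-1$. If $0<j<n$, this follows from
$1\leq s_j\leq\lambda-1$. If $j=0$, then $s_j=u_i=0$. If $j=n$, then
$s_j=\lambda$ and $u_i=1$. \qed

\subsection{Proof of Theorem~\ref{simple}}
Apply Lemma~\ref{gadget} to the system used in the proof of Theorem~\ref{main}.
We obtain a $t$-graph $H$ on $[u]$, with $u=O((\log2\lambda)^{1/t})$, and a
$\lambda$-fold decomposition of $H$ in which each $B\in\cB$ has a multiplicity
$m_B\leq\lambda$. Moreover, if an integer weighting of $\cB$ gives all edges of
$H$ the same load, then this load is divisible by $\lambda$.

Choose a prime $q$ with $\max(\lambda,k)<q\leq2\max(\lambda,k)$. Let $H'$ be the
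$t$-graph on $[u]\times\F_q$ whose edges are the $t$-sets that project onto
edges of $H$. For each $B=\{b_1<\dots<b_k\}\in\cB$, take the cliques
\[
\{(b_i,f(i)):1\leq i\leq k\},
\]
where $f\in\F_q[X]$ has degree at most $t$ and its coefficient of $X^t$ is one
of the $m_B$ residues $0,\dots,m_B-1$. These cliques are all distinct, since
$k>t$. By interpolation, an edge of $H'$ that projects into $B$ lies in exactly
$m_B$ of the cliques over $B$. So we have a $\lambda$-fold decomposition of $H'$
with no repeated clique.

If $C$ is large, then $v\geq v_1$ and $\lambda\leq uq\leq\gamma v$. Place $H'$
in $[v]$. Its complement is $\lambda$-divisible, and so by
Theorem~\ref{existence} has a $\lambda$-fold decomposition with no repeated
clique. The two decompositions together form a simple design $\cD$ of index
$\lambda$.

Suppose that an integer weighting of the blocks of $\cD$ gives every $t$-set
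load $\mu$. Give each $B\in\cB$ the total weight of the cliques over $B$. There
are $q^t$ edges of $H'$ over each edge of $H$, so every edge of $H$ receives
load $\mu q^t$. Hence $\lambda$ divides $\mu q^t$. As $q$ is a prime larger than
$\lambda$, it follows that $\lambda$ divides $\mu$. By Lemma~\ref{order}, $\cD$
is indecomposable. \qed

\subsection{Final remarks}
The constants in the two parts of Theorem~\ref{main} are far apart. We do not
know whether the logarithm of the largest index of an indecomposable design,
divided by $\binom vt$, tends to a limit.

A simple design has $\lambda\leq\binom{v-t}{k-t}$. For $k=t+1$, the range of
indices in Theorem~\ref{simple} is therefore within a factor
$O((\log v)^{1/t})$ of the largest possible. For $k\geq t+2$ we have not
determined how large the index of a simple indecomposable design can be.

\end{document}
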